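\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\fe}{\mathfrak e}
\newcommand{\g}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\head}[1]{\begin{center}\bf\boldmath #1\end{center}\nopagebreak}
\newcommand{\lemma}[1]{\medskip\noindent{\bf Lemma #1}.\ }
\newcommand{\pf}{\medskip\noindent{\bf Proof}.\ }
\newcommand{\epf}{\hfill$\Box$\medskip}
\begin{document}

\begin{center}
\large\bf An Elementary Proof of the Weak Coupling Asymptotics\\[1ex]
for the Delta-Function Fermi Gas
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Tracy and Widom used a Wiener-Hopf analysis to establish the weak coupling asymptotics to order $\g$ of the ground state energy of the delta-function Fermi gas. We give a short proof in which the Gaudin integral equation is integrated once and then squared. The error is shown to be at most $\g^2$, at every coupling. The same identity also gives the next term, with error $O(\g^3)$.
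\end{abstract}

\head{1. Introduction}

The one-dimensional quantum gas with Hamiltonian
\[H=-\sum_{j}\frac{\partial^2}{\partial x_j^2}+2c\sum_{i<j}\delta(x_i-x_j)\]
was solved by Bethe Ansatz in the 1960s, for bosons by Lieb and Liniger \cite{LL} and for spin-1/2 fermions by Gaudin \cite{G} and Yang \cite{Y}. We consider fermions of density $\rho$, with $c<0$ and total spin zero, and set $\g=|c|/\rho$. In the thermodynamic limit their ground state energy per particle is $\rho^2(\fe_F(\g)-\g^2/4)$, where the function $\fe_F$ has the following parametric description \cite{GB}. For $\ka>0$ let $f_F$ be the solution of the {\it Gaudin integral equation}
\begin{equation}
f_F(x)+\frac{\ka}{\pi}\int_{-1}^1\frac{f_F(y)}{(x-y)^2+\ka^2}\,dy=1,\qquad -1\le x\le1.\label{gaudin}
\end{equation}
Then
\begin{equation}
\frac{\ka}{\g}=\frac2\pi\int_{-1}^1f_F(x)\,dx,\qquad
\fe_F(\g)=\frac2\pi\Big(\frac{\g}{\ka}\Big)^3\int_{-1}^1x^2f_F(x)\,dx.\label{param}
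\end{equation}
Weak coupling corresponds to $\ka\to0$. The limit is singular, since the kernel tends to a delta function and $f_F$ develops boundary layers at $\pm1$. See \cite{FLM} for a survey of this equation and of its role in electrostatics.

From an approximate solution that fails in the boundary layers, Gaudin \cite{GB} obtained the terms $\pi^2/12-\g/2$ in the expansion of $\fe_F(\g)$. There followed conflicting heuristic predictions for the remainder. Krivnov and Ovchinnikov \cite{KO} found a term $\g^2\log^2\g^{-1}$, Guan and Ma \cite{GM} the bound $O(\g^2)$, and Iida and Wadati \cite{IW} the term $\g^2/6$. The first proof is due to Tracy and Widom \cite{TW1}, whose main result is that as $\g\to0$,
\begin{equation}
\fe_F(\g)=\frac{\pi^2}{12}-\frac\g2+O(\g^2\log^2\g^{-1}).\label{tw}
\end{equation}
(As they point out, their argument guarantees this with some power of the logarithm, not necessarily the second.) They use Wiener-Hopf factorization to pass to a pair of Hankel operators, and then control the expansions near zero of the terms of a Neumann series. In a sequel \cite{TW2} they obtained the term $\g^2/6$ with error $O(\g^3)$ times a power of the logarithm, by computer algebra and without claiming complete rigor. Higher coefficients were found numerically by Prolhac \cite{P} and through matched expansions by Mari\~no and Reis \cite{MR}.

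In this note we prove that for every $\ka>0$ the quantities defined by (\ref{param}) satisfy
\begin{equation}
-\g^2\;\le\;\fe_F(\g)-\frac{\pi^2}{12}+\frac\g2\;\le\;\frac{\g^2}{2}.\label{main}
\end{equation}
This contains (\ref{tw}) and removes the logarithm. As a supplement we show that as $\g\to0$,
\begin{equation}
\fe_F(\g)=\frac{\pi^2}{12}-\frac\g2+\frac{\g^2}6+O(\g^3).\label{next}
\end{equation}

In \cite{TW1} the two moments in (\ref{param}) are expanded separately. Each has logarithms and constants coming from the boundary layers, and these cancel at the end. We use instead an exact identity between the two moments in which the cancellation has already taken place. All we then need to know about the solution, for (\ref{main}), is that it is even and lies between 0 and 1. The Wiener-Hopf method does give other things, namely a scheme for continuing to any order and the Leppington-Levine asymptotics \cite{LepLev} of the zeroth moment. We neither need nor reprove these.

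The ingredients have precedents. The integrated equation is the continuum form of the logarithmic Bethe equations, written with the usual counting function \cite{GB,KBI}. The closest computation we know is for a fixed number of particles in a fixed box, where Oelkers, Batchelor, Bortz and Guan \cite{OBBG} linearize the Bethe equations in $c$ and sum the squares of the roots. Symmetrizing over pairs and triples is familiar from Stieltjes' equations for the zeros of orthogonal polynomials and from the Calogero-Sutherland model \cite{S}. Exact relations of a different kind among the moments, involving derivatives in the coupling, are given by Ristivojevic \cite{R}. We have not found the identity below, or this use of it, in the literature.

In Section 2 we rescale the equation and bound its solution. In Section 3 we derive the identity and prove (\ref{main}). The last section is needed only for (\ref{next}).

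\head{2. The rescaled equation}

Following \cite{TW1} we stretch the interval so that the kernel becomes fixed. Set $a=1/\ka$ and $J=[-a,a]$, and let $f(x)=2f_F(\ka x)$ on $J$. Integrals without limits are over $J$ in each variable. Equation (\ref{gaudin}) becomes
\begin{equation}
f+Kf=2,\qquad Kf(x)=\int k(x-y)f(y)\,dy,\qquad k(t)=\frac1{\pi(1+t^2)},\label{eq}
\end{equation}
and (\ref{param}) becomes
\begin{equation}
\g=\frac\pi m,\qquad \fe_F(\g)=\frac{\pi^2}{m^3}\int x^2f(x)\,dx,\qquad\text{where}\quad m=\int f(x)\,dx.\label{e}
\end{equation}
The following facts are known (see \cite{L}, and \cite[\S7]{TW1} for the bounds), and we include the proof.

\lemma1 Equation (\ref{eq}) has a unique continuous solution. It is even, and $0<f<2$.

\pf The function $k$ is positive and has integral one over $\R$, so $K1<1$ on $J$ and $K$ has norm less than one on $C(J)$. Hence there is a unique solution, which is even because $f(-x)$ is also a solution. Pairing the terms of the Neumann series gives $f=2\sum_{j\ge0}K^{2j}(1-K1)>0$, and then $f=2-Kf<2$.\epf

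Integrating (\ref{eq}) over $J$ and using $0\le\int Kf\le m$ gives $2a\le m\le4a$. Thus $\g\to0$ if and only if $a\to\infty$.

\head{3. Calculation of $\fe_F(\g)$}

For $t\ne0$ define the odd function $\theta$ and the even function $\psi$ by
\[\theta(t)=\frac1\pi\arctan\frac1t=\frac12\sgn t-\frac1\pi\arctan t,\qquad
\psi(t)=1-\pi t\,\theta(t)=\int_0^1\frac{s^2\,ds}{s^2+t^2}.\]
Extend $f$ by zero outside $J$, and set
\[h=\theta*f,\qquad A=\iint\psi(x-y)f(x)f(y)\,dx\,dy,\qquad B=\int h(x)^2f(x)\,dx.\]

\lemma2 For every $\ka>0$,
\begin{equation}
\fe_F(\g)=\frac{\pi^2}{12}-\frac\g2+\frac{\g^2}{m}\Big(\frac A{2\pi}-\frac B4\Big).\label{id}
\end{equation}

\pf Introduce the counting function $N(x)=\frac12\int\sgn(x-y)f(y)\,dy$. On $J$ we have $N'=f$, and $N(\pm a)=\pm m/2$. Also
\[N(x)+\frac1\pi\int\arctan(x-y)f(y)\,dy=2x,\qquad x\in J,\]
since the two sides have the same derivative by (\ref{eq}), and both vanish at $0$ because $f$ is even. By the definition of $\theta$ the left side is $2N(x)-h(x)$. Therefore
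\[N(x)=x+\tfrac12h(x),\qquad x\in J.\]
Square this, multiply by $f=N'$, and integrate over $J$. The result is
\[\frac{m^3}{12}=\int x^2f(x)\,dx+\int x\,h(x)f(x)\,dx+\frac B4.\]
Since $\theta$ is odd, symmetrizing in $x$ and $y$ gives
\[\int x\,h(x)f(x)\,dx=\frac12\iint(x-y)\,\theta(x-y)f(x)f(y)\,dx\,dy=\frac{m^2-A}{2\pi}.\]
We substitute this, multiply by $\pi^2/m^3=\g^2/m$, and use (\ref{e}).\epf

It remains to bound $A$ and $B$. The integral formula for $\psi$ shows that $\psi>0$ and $\int_\R\psi=\int_0^1\pi s\,ds=\pi/2$. Since $0\le f\le2$, it follows that
\[0\le A\le\pi m.\]
The function $\theta$ belongs to $L^2(\R)$ and has distributional derivative $\delta-k$. The Fourier transform of $k$ is $e^{-|\xi|}$, so $|\hat\theta(\xi)|=(1-e^{-|\xi|})/|\xi|\le1$. Plancherel's theorem then gives $\|h\|\le\|f\|$, the norm being that of $L^2(\R)$, and so
\[0\le B\le2\|h\|^2\le2\|f\|^2\le4m.\]
Inserting these two bounds in (\ref{id}) proves (\ref{main}), and with it (\ref{tw}).

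\medskip
\noindent{\bf Remark.} For (\ref{tw}) itself one does not even need the Fourier transform. On $J$ we have $|h|\le2\int_{-2a}^{2a}|\theta(t)|\,dt=O(\log a)$, so $B=O(m\log^2a)$.

\head{4. The next term}

To prove (\ref{next}) we find $m$, $A$ and $B$ up to bounded errors as $a\to\infty$. Let $\chi$ be the characteristic function of $J$ and write $f=\chi+u$, so that $|u|\le1$. For $x\in J$ set
\[w(x)=\frac1{1+a-|x|}.\]
Then $\int w^2\le2$ and $\int w=O(\log a)$. All estimates are uniform in $x\in J$.

\lemma3 We have $\|u\|=O(1)$, $\ \int|u|\,w=O(1)$, and
\[m-2a=\int u(x)\,dx=\frac1\pi\log a+O(1).\]

\pf By (\ref{eq}), $u+Ku=p$ on $J$, where
\[p(x)=1-K1(x)=\theta(a-x)+\theta(a+x)=O(w(x)).\]
The operator $K$ is nonnegative on $L^2(J)$, because $\hat k>0$. Hence $\|u\|^2\le\int up$, and the Schwarz inequality gives the first two statements. Now integrate $u+Ku=p$ over $J$. Since $\int Ku=\int u\,(1-p)$, we get
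\[2\int u=\int p+\int up=2\int_0^{2a}\theta(t)\,dt+O(1)=\frac2\pi\log a+O(1).\tag*{$\Box$}\]

\lemma4 We have $A=\pi a+\frac13\log a+O(1)$.

\pf Substitute $f=\chi+u$ in the definition of $A$, and note that $\psi(t)=1/(3t^2)+O(t^{-4})$ at infinity. The term with no factor $u$ is
\[2\int_0^{2a}(2a-t)\,\psi(t)\,dt=\pi a-\frac23\log a+O(1).\]
On $J$ we have $\psi*\chi=\pi/2+O(w)$, so by Lemma 3 the two terms with one factor $u$ add up to $\pi\int u+O(1)=\log a+O(1)$. The remaining term has absolute value at most $(\pi/2)\|u\|^2=O(1)$.\epf

\lemma5 We have $B=2a/3+O(1)$.

\pf We first evaluate $B_0=\int(\theta*\chi)^2\,dx$, which is $B$ with $f$ replaced by $\chi$. For $t>0$,
\[\pi\int_0^t\theta(s)\,ds=\log t+1+\tau(t),\qquad\tau(t)=\frac12\log(1+t^{-2})-\psi(t).\]
The function $\tau$ has a logarithmic singularity at zero and is $O(t^{-2})$ at infinity, and $\int_0^\infty\tau=\pi/2-\pi/4=\pi/4$. For $0<t<2a$,
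\[\pi\,(\theta*\chi)(a-t)=\ell(t)-\tau(t)+\tau(2a-t),\qquad\ell(t)=\log\frac{2a-t}{t}.\]
Since $\ell(2a-t)=-\ell(t)$ and $\tau\in L^2(0,\infty)$, this gives
\[\pi^2B_0=\int_0^{2a}\ell(t)^2\,dt-4\int_0^{2a}\ell(t)\,\tau(t)\,dt+O(1).\]
The first integral is $2a\int_0^1\log^2(v^{-1}-1)\,dv=2a\pi^2/3$. In the second, the interval $(a,2a)$ contributes $O(1/a)$, while on $(0,a)$ we have $\ell(t)=\log a-\log t+O(1)$. So the second integral is $(\pi/4)\log a+O(1)$, and
\begin{equation}
B_0=\frac{2a}3-\frac1\pi\log a+O(1).\label{B0}
\end{equation}

To compare $B$ with $B_0$ we write
\begin{equation}
B=\iiint S(x,y,z)f(x)f(y)f(z)\,dx\,dy\,dz,\label{triple}
\end{equation}
where $S$ is the average of $\theta(x-y)\,\theta(x-z)$ over the permutations of $x,y,z$. If the three points, taken in increasing order, have gaps $s,t>0$, then
\[3S=\theta(s)\,\theta(t)\,\theta(s+t)\left[\frac1{\theta(s)}+\frac1{\theta(t)}-\frac1{\theta(s+t)}\right].\]
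For $t>0$ we have $\theta(t)=O((1+t)^{-1})$ and $1/\theta(t)=\pi t+O((1+t)^{-1})$. The linear terms in the brackets cancel, leaving $O((1+\min(s,t))^{-1})$. Therefore
\[S=O\big((1+s)^{-2}(1+t)^{-2}\big).\]
It follows that $S(x,y,z)$ is absolutely integrable over $(y,z)\in\R^2$. By translation invariance its integral $\sigma$ is independent of $x$, and so is the integral of $|S|$. If $x\in J$ and $y$ or $z$ lies outside $J$, then $s+t>a-|x|$, and this region contributes $O(w(x))$. Hence, for the integral over $J\times J$,
\begin{equation}
\iint S(x,y,z)\,dy\,dz=\sigma+O(w(x)).\label{sigma}
\end{equation}
Integrating over $x\in J$ gives $B_0=2a\sigma+O(\log a)$, and comparison with (\ref{B0}) shows that $\sigma=1/3$.

Now substitute $f=\chi+u$ in (\ref{triple}). The term with no factor $u$ is $B_0$. By (\ref{sigma}) and Lemma 3, the three terms with one factor $u$ add up to
\[3\sigma\int u+O(1)=\frac1\pi\log a+O(1).\]
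In each of the other terms we bound the product of two factors $u$ by half the sum of their squares, and the third factor by one. These terms are therefore $O(\|u\|^2)=O(1)$. The lemma now follows from (\ref{B0}).\epf

By Lemmas 3, 4 and 5,
\[\frac A{2\pi}-\frac B4=\frac a3+\frac1{6\pi}\log a+O(1)=\frac m6+O(1).\]
Since $1/m=\g/\pi$, substituting this in (\ref{id}) gives (\ref{next}).

\end{document}
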